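\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\spp}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Holonomy and rigidity of isomonodromic hyper-K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunajski and Moy showed that the isomonodromic flows of a deformed polynomial oscillator of degree $2n+1$ give rise to a complex hyper-K\"ahler metric with a homothety and a projectable hyper-Lagrangian foliation. We prove that the metric, the homothety and the foliation are all unique, even locally, and that the holonomy is the whole of $Sp(2n,\C)$.

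The results extend to deformed Schr\"odinger equations on Riemann surfaces of any genus with poles of any orders. One extra symmetry can appear when all poles are simple, and the sphere with four simple poles is the only exception. In analogy with Royden's theorem, outside a short list of cases the germ of the metric determines the Riemann surface and the quadratic differential. We prove the same results for Bridgeland's Joyce structure on the space of holomorphic quadratic differentials, and deduce that in genus at least three the two constructions give locally inequivalent metrics.
\end{abstract}
\maketitle

\section{Introduction}

Joyce structures were introduced in \cite{B1} as a geometric counterpart of the Donaldson--Thomas invariants of a $CY_3$ category. Their main ingredient is a complex hyper-K\"ahler metric \cite{BS} on a manifold $X$ which fibres over the space $M$ of stability conditions. When $M$ is a space of quadratic differentials, such metrics come from isomonodromic deformations. The first example, due to Bridgeland and Masoero \cite{BM}, uses the equation
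\begin{equation}\label{schro}
\psi''=Q(x)\psi,\qquad Q=\mu^2Q_0+\mu Q_1+Q_2,\qquad \mu=\hbar^{-1},
\end{equation}
with $Q_0$ a cubic polynomial.

Dunajski and Moy \cite[Theorem 1.4]{DM} treated polynomials $Q_0$ of any odd degree $2n+1$. The isomonodromic flows define a paraconformal structure on the $4n$-dimensional space $X$ of potentials, and hence a family of metrics. They proved that this family contains a hyper-K\"ahler metric, the $A_{2n}$ metric, and that it has a homothety $W$ and a projectable hyper-Lagrangian foliation. Moy \cite{Mo} has since constructed Joyce structures for several poles of odd order on the sphere, and Bridgeland and Del Monte \cite{BD} have treated two further Painlev\'e cases. A version of the construction in any genus is sketched in \cite[\S4]{B3}. For holomorphic quadratic differentials, Bridgeland \cite{B2} obtained a Joyce structure by another method, which uses rank two bundles.

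These are existence theorems. They leave open whether the holonomy reduces further, whether the flows alone determine the metric, and whether there are other symmetries or other foliations. In \cite{DM} the metric is singled out by prescribing one of its $2$-forms, and the absence of further conformal symmetries is recorded for $n=1$. We know of no answers to these questions for $n>1$. The purpose of this article is to give them for every genus and all pole orders.

Let $\gamma$ be the genus and $\mathbf m=\{m_1,\dots,m_l\}$ the pole orders of $Q_0$. Put
\begin{equation}\label{numbers}
k_i=\lceil m_i/2\rceil,\qquad d=\sum_i k_i,\qquad n=3\gamma-3+d,
\end{equation}
and assume $n\ge1$. In \S\ref{isomonodromy} we define a $4n$-dimensional manifold $X$ of equations \eqref{schro} of type $(\gamma,\mathbf m)$ with $n$ apparent singularities. The polynomial oscillator has type $(0,\{2n+5\})$.

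\begin{thm}\label{main}
Let $X$ be of type $(\gamma,\mathbf m)\ne(0,\{1,1,1,1\})$. The family of metrics defined by the isomonodromic flows contains a complex hyper-K\"ahler metric $g$ with a projectable hyper-Lagrangian foliation $\cB$. The following hold on every connected open subset of $X$.
\begin{enumerate}
\item The holonomy algebra of $g$ is $\mathfrak{sp}(2n,\C)$.
\item Every hyper-K\"ahler or quaternion-K\"ahler metric in the family is a constant multiple of $g$.
\item $\cB$ is the only hyper-Lagrangian foliation, projectable or not. Every foliation by $\beta$-surfaces is tangent to $\cB$.
\item Every infinitesimal symmetry of the paraconformal structure is a homothety of $g$. The space of Killing vectors is zero if some $m_i>1$, and has dimension at most one otherwise.
\end{enumerate}
In particular, the symmetry algebra of the $A_{2n}$ paraconformal structure is spanned by $W$ for every $n\geq 1$.
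\end{thm}

The excluded type contains a flat metric (Remark \ref{picard}), so the restriction is necessary. The existence of $g$ is a short consequence of the Hamiltonian form of the flows, which goes back to Okamoto \cite{Ok} and Iwasaki \cite{Iw}. The substance of the theorem lies in (1)--(4).

An \emph{equivalence} will mean a biholomorphism between connected open sets which preserves the paraconformal structures.

\begin{thm}\label{torelli}
Let $X$ and $X'$ be of types with $2\gamma+d\ge5$ and $2\gamma'+d'\ge5$, and let $\varphi$ be an equivalence between open subsets of $X$ and $X'$. Then $\varphi^*g'=sg$ for a constant $s$. If $\varphi$ takes a point over $(C,Q_0)$ to a point over $(C',Q_0')$, then $(C',Q_0')\cong(C,s^2Q_0)$. In particular the two types are equal.
\end{thm}

This is an analogue of the theorem of Royden \cite{Ro} and Earle--Kra \cite{EK} on isometries of Teichm\"uller spaces, in which the same inequality appears. Our methods also apply to Bridgeland's metric. It is defined on an open part of the space $X^B_\gamma$ of quadruples $(C,\cE,\nabla,\Phi)$, where $\cE$ is an $SL_2$-bundle with connection $\nabla$ and Higgs field $\Phi$ on a curve $C$ of genus $\gamma\ge2$.

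\begin{thm}\label{hitchin}
Statements {\rm(1)--(3)} of Theorem \ref{main} hold for $X^B_\gamma$, with $n=3\gamma-3$. Every self-equivalence preserves the pair $(C,\tr\Phi^2)$ up to isomorphism and scale, and the symmetry algebra is spanned by the generators of $\Phi\mapsto e^\tau\Phi$ and $\nabla\mapsto\nabla+\tau\Phi$. If $\gamma\ge3$, no open subset of $X^B_\gamma$ is equivalent to an open subset of one of the spaces in Theorem \ref{main}.
\end{thm}

The article is arranged as follows. In \S\ref{review} we fix conventions and obtain hyper-K\"ahler metrics from Hamiltonians which are quadratic in the momenta. In \S\ref{abelian} we attach a commutative product to any projectable hyper-Lagrangian foliation. We show that the metric is rigid when this product is suitably non-degenerate and algebraic over a field of abelian functions. The main idea is that a second foliation would make the product a \emph{rational} function along straight lines, which for an abelian function forces it to be constant there. In \S\ref{isomonodromy} we construct the metrics of Theorem \ref{main}. Theorems \ref{main} and \ref{torelli} are proved in \S\ref{rigidity}, and Theorem \ref{hitchin} in \S\ref{bundles}.

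\section{Paraconformal structures and complex hyper-K\"ahler metrics}\label{review}

\subsection{Notation}
All objects are holomorphic, and we pass to smaller open sets when convenient. A paraconformal structure \cite{BE} on a $4n$-manifold $X$ is an isomorphism $TX\cong\spp\otimes\spp'$, where $\spp$ has rank $2n$ and $\spp'$ has rank $2$. We write $\xi\kappa$ for $\xi\otimes\kappa$. A $\beta$-surface is a surface whose tangent planes have the form $\xi\otimes\spp'$.

The associated family of metrics consists of the tensors $g=e\otimes\epsilon$, with $e$ and $\epsilon$ non-degenerate skew forms. By a \emph{hyper-K\"ahler or quaternion-K\"ahler metric in the family} we mean an Einstein metric of this form whose Levi-Civita connection is induced by connections on $\spp$ and $\spp'$. In the hyper-K\"ahler case $\spp'$ has a parallel frame $o,\iota$, and there is a pencil of closed $2$-forms $\Omega(\mu)=\mu^2\Omega_-+\mu\Omega_0+\Omega_+$ given by
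\begin{equation}\label{pencil}
\Omega(\mu)(\xi o+\xi'\iota,\ \eta o+\eta'\iota)=e(\xi+\mu\xi',\ \eta+\mu\eta').
\end{equation}
Its kernel, the twistor distribution, consists of the vectors $\xi\iota-\mu\,\xi o$. Conversely, suppose that $\Omega(\mu)=\sum_{j=1}^n\alpha_j\wedge\beta_j$ is closed for all $\mu$, where the $1$-forms $\alpha_j,\beta_j$ have degree one in $\mu$ and their $4n$ coefficients form a coframe. Then $\Omega(\mu)$ comes from a hyper-K\"ahler metric; see \cite{HKLR} and \cite[\S2]{Mo}.

Let $\pi:X\to M$ be the quotient by the distribution $\spp\otimes o$. Then $\Omega_-=\pi^*\omega$ for a symplectic form $\omega$. We identify $(\spp,e)$ with $\pi^*(TM,\omega)$ by $\xi\mapsto d\pi(\xi\iota)$.

\subsection{The second heavenly form}
Let $\zeta^A$ be Darboux coordinates on $M$, and let $\sigma_A=\p/\p\zeta^A$ be the corresponding frame of $\spp$. There are fibre coordinates $\theta^A$ and a Pleba\'nski potential $\Theta$ such that
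\[
\sigma_Ao=\frac{\p}{\p\theta^A},\qquad
\sigma_A\iota=\frac{\p}{\p\zeta^A}+\sum_{B,C}\omega^{BC}\frac{\p^2\Theta}{\p\theta^A\p\theta^B}\frac{\p}{\p\theta^C},
\qquad [\sigma_A\iota,\sigma_B\iota]=0,
\]
where $\sum_C\omega^{BC}\omega_{DC}=\delta^B_D$; see \cite[\S\S2--3]{DM}. The fibre $X_m=\pi^{-1}(m)$ thus becomes an open subset of the vector space $T_mM$. Write $\Theta'''$ and $\Psi$ for the symmetric tensors of third and fourth derivatives of $\Theta$ along the fibres. The Levi-Civita connection is given by
\begin{equation}\label{connection}
\nabla_{\xi o}\sigma_A=0,\qquad e(\nabla_{\xi\iota}\sigma_A,\sigma_B)=\Theta'''(\xi,\sigma_A,\sigma_B),
\end{equation}
since this connection is torsion-free and preserves $e$. Its curvature is
\begin{equation}\label{curvature}
R(\xi o,\eta o)=R(\xi\iota,\eta\iota)=0,\qquad e(R(\xi o,\eta\iota)\,\cdot\,,\cdot)=\Psi(\xi,\eta,\cdot,\cdot).
\end{equation}

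A \emph{hyper-Lagrangian foliation} is an integrable distribution $\cB=\BB\otimes\spp'$ with $\BB\subset\spp$ Lagrangian. Equivalently, it is a foliation of rank $2n$ on whose leaves every $\Omega(\mu)$ vanishes. It is \emph{projectable} if $\BB=\pi^*\cL$ for a Lagrangian foliation $\cL$ of $M$. In that case we always use Darboux coordinates $(h,t)$ in which $\cL$ is spanned by the $\p/\p h_k$. Then, by \cite[Theorem 1.2 and \S3.2]{DM},
\begin{equation}\label{quadratic}
\Theta'''(\BB,\BB,\BB)=0,\qquad\text{and hence}\qquad\Psi(\BB,\BB,\BB,\cdot)=0 .
\end{equation}

\subsection{Hyper-K\"ahler structures from quadratic Hamiltonians}
Let $t_k,q_j$, with $1\le j,k\le n$, be coordinates with conjugate momenta $E_k,u_j$. Our sign convention is $\{E_k,t_k\}=\{u_j,q_j\}=1$.

\begin{prop}\label{hamiltonian}
Let $H_1,\dots,H_n$ be functions of $(t,q,u,\mu)$ which are polynomials of total degree at most two in $(u,\mu)$ and satisfy
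\begin{equation}\label{flat}
\{E_k-H_k,\ E_l-H_l\}=0 .
\end{equation}
Substitute $u=\mu p+v$, and let $h_k(t,q,p)$ be the coefficient of $\mu^2$ in $H_k$. On the set of $(t,q,p,v)$ where $\p h/\p p$ is invertible, the pencil
\begin{equation}\label{hampencil}
\Omega(\mu)=\sum_jdu_j\wedge dq_j+\sum_kdH_k\wedge dt_k
\end{equation}
defines a hyper-K\"ahler metric. The level sets of $(t,q)$ form a projectable hyper-Lagrangian foliation, and $\omega=\sum_k dh_k\wedge dt_k$.
\end{prop}

\begin{proof}
Define a matrix $N$ by $\sum_lN_{jl}\,\p h_k/\p p_l=\p h_k/\p q_j$. The coefficient of $\mu^3$ in \eqref{flat} says that the $h_k$ Poisson commute as functions of $(q,p)$, which means that $N$ is symmetric. Put
\[
\beta_j=dq_j+\sum_k\frac{\p H_k}{\p u_j}dt_k,\qquad
\alpha_j=du_j-\sum_k\frac{\p H_k}{\p q_j}dt_k+\mu\sum_lN_{jl}\beta_l .
\]
Then $\Omega(\mu)=\sum\alpha_j\wedge\beta_j$, by \eqref{flat} and the symmetry of $N$. The terms in $\mu^2$ cancel in $\alpha_j$, so both forms have degree one in $\mu$. The coefficients of $\mu$ in the $\beta_j$ span the $dt_k$. Modulo these, the other coefficients are $dq_j$, $dv_j$ and $dp_j+\sum_l N_{jl}dq_l$, so we have a coframe. The last assertions can be read off from \eqref{hampencil}.
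\end{proof}

\section{Hyper-Lagrangians of abelian type}\label{abelian}

In this section $(X,g)$ is any complex hyper-K\"ahler manifold with a projectable hyper-Lagrangian foliation $\cB=\BB\otimes\spp'$.

\subsection{The product}
For sections $a,b$ of $\BB$, define $a\circ b$ by
\begin{equation}\label{product}
e(a\circ b,\xi)=-e(\nabla_{\xi\iota}a,b)=-\Theta'''(a,b,\xi),\qquad\xi\in\spp .
\end{equation}
The middle expression is tensorial because $\BB$ is isotropic. By \eqref{quadratic} this is a commutative product on $\BB$. Since $e(\nabla_{\xi o}a,b)=0$, we may replace $\xi\iota$ by any vector which projects to $\xi$.

On a fibre $X_m$ define coordinates $y\in\cL_m^*$ by $y(a)=e(a,\theta)$. By \eqref{quadratic} the product depends on $\theta$ only through $y$. We regard it as a map
\[
y\longmapsto c(y)\in S^2\cL_m^*\otimes\cL_m ,
\]
whose derivative is given by $-\Psi(a,b,\cdot,\cdot)$. For $n=1$ this is, up to a constant, the function shown to be elliptic for Joyce structures in \cite[\S5.1]{DM}.

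\begin{lemma}\label{formulae}
In the situation of Proposition \ref{hamiltonian}, let $h'$ and $h''$ be the first and second derivatives of $h$ with respect to $p$. For $a\in\cL$ put $\hat a=(h')^{-1}a$. Then
\[
a\circ b=h''(\hat a,\hat b),\qquad dy(a)=\sum_j\hat a_j\,dq_j\quad\text{on }X_m .
\]
\end{lemma}

\begin{proof}
The vectors $\p/\p p_j-\mu\,\p/\p v_j$ lie in $\ker\Omega(\mu)$. Hence $a\iota=\sum\hat a_j\,\p/\p p_j$ and $ao=\sum\hat a_j\,\p/\p v_j$. Take $a$ and $b$ with constant coefficients. By \eqref{connection} we have $[ao,b\iota]=(a\circ b)o$. The derivative of $\hat a$ along $b\iota$ is $-(h')^{-1}h''(\hat a,\hat b)$, which gives the first formula. For the second, \eqref{pencil} gives $dy(a)=\Omega_0(a\iota,\cdot)$ on the fibre, and $\Omega_0=\sum dp_j\wedge dq_j$ when $t$ is held constant.
\end{proof}

We say that $c$ \emph{splits} if $\cL_m=\cL_1\oplus\cL_2$ with both summands non-zero, $\cL_1\circ\cL_2=0$ for all $y$, and the product of two elements of $\cL_i$ depends only on $y|_{\cL_i}$.

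\begin{defn}[Abelian type]\label{abeliantype}
The foliation $\cB$ is of abelian type if the following hold for all $m$ in a dense subset of $M$.
\begin{itemize}
\item[(A1)] There is an abelian variety $J=\cL_m^*/\Lambda$ such that the components of $c$ are algebraic over the function field $\C(J)$.
\item[(A2)] The map $c$ is an immersion at a general point.
\item[(A3)] The product has a unit at each point of $X_m$, and $c$ does not split.
\end{itemize}
\end{defn}

For the rest of this section we assume that $\cB$ is of abelian type.

\subsection{Straight lines and uniqueness of the foliation}

\begin{lemma}\label{lines}
Let $w$ be a vector field on an open subset of a fibre $X_m$ which satisfies {\rm(A1)} and {\rm(A2)}. Suppose that $w$ is constant along its own integral curves and that $\Psi(w,w,w,w)=0$. Then $w$ takes values in $\cL_m$.
\end{lemma}

\begin{proof}
The flow of $w$ is $\rho(\theta,\lambda)=\theta+\lambda w(\theta)$. By hypothesis the fourth derivative of $\Theta\circ\rho$ with respect to $\lambda$ vanishes, so $\Theta\circ\rho$ is a polynomial in $\lambda$. Let $\mathcal R$ be the ring generated by $\lambda$, the holomorphic functions of $\theta$, and $\det(1+\lambda\,\p w/\p\theta)^{-1}$. It is closed under differentiation in $\theta$, and it contains the entries of $(\p\rho/\p\theta)^{-1}$. By the chain rule, $F\circ\rho\in\mathcal R$ implies $(\p F/\p\theta^A)\circ\rho\in\mathcal R$. Apply this three times, starting from $F=\Theta$. Writing $y$ and $\eta$ for the images of $\theta$ and $w(\theta)$ in $\cL_m^*$, we find that
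\[
\lambda\longmapsto c(y+\lambda\eta)\quad\text{is a rational function.}
\]

A component $f$ of $c$ satisfies an equation $f^N+\phi_1f^{N-1}+\dots+\phi_N=0$ with $\phi_i\in\C(J)$. Take $\theta$ general, so that the $\phi_i$ are regular at $y$, and put $r(\lambda)=f(y+\lambda\eta)$. Let $G$ be the Zariski closure of the subgroup $\{(\lambda,\lambda\eta)\}$ in the algebraic group $\C\times J$, and let $J'=G\cap J$. The group $G$ is connected and maps onto $\C$, so it defines an algebraic homomorphism $\C\to J/J'$. Any such homomorphism to an abelian variety is trivial. Hence $G=\C\times J'$.

The rational function
\[
(\lambda,y')\longmapsto r(\lambda)^N+\phi_1(y+y')r(\lambda)^{N-1}+\dots+\phi_N(y+y')
\]
on $G$ is regular at the origin. It vanishes at the points $(\lambda,\lambda\eta)$ with $\lambda$ small, and these are Zariski dense, so it is zero. Setting $y'=0$ shows that $r(\lambda)$ is a root of a fixed monic polynomial, and so is constant. Thus $dc(\eta)=0$. By (A2) we have $\eta=0$ for general $\theta$, and hence for all $\theta$.
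\end{proof}

\begin{prop}\label{foliation}
If $\BB'\subset\spp$ is an isotropic sub-bundle and $\BB'\otimes\spp'$ is integrable, then $\BB'\subset\BB$. In particular $\cB$ is the only hyper-Lagrangian foliation, and it contains every foliation by $\beta$-surfaces.
\end{prop}

\begin{proof}
For sections $a,b$ of $\BB'$ we have $[ao,b\iota]=(\nabla_{ao}b)\iota-(\nabla_{b\iota}a)o$. So integrability implies that $\BB'$ is parallel along the leaves. It follows that $R(ao,a\iota)a\in\BB'$, and $\Psi(a,a,a,a)=0$ by \eqref{curvature} and isotropy. It also follows, by \eqref{connection}, that the leaves of $\BB'\otimes o$ are open parts of affine subspaces of the fibres. Any vector in $\BB'$ therefore extends to a section over an open part of its fibre which is constant along these subspaces. Lemma \ref{lines} gives $\BB'\subset\BB$ on a dense set of fibres, and hence everywhere.
\end{proof}

\subsection{Holonomy}
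We use the following theorem of Cartan and Kobayashi--Nagano \cite{KN}. If a complex Lie algebra $\mathfrak h\subset\mathfrak{gl}(V)$ acts irreducibly and its second prolongation $(S^3V^*\otimes V)\cap(S^2V^*\otimes\mathfrak h)$ is non-zero, then $\mathfrak h$ is $\mathfrak{gl}(V)$, $\mathfrak{sl}(V)$, $\mathfrak{csp}(V)$ or $\mathfrak{sp}(V)$.

\begin{prop}\label{holonomy}
The holonomy algebra of $g$ is $\mathfrak{sp}(2n,\C)$.
\end{prop}

\begin{proof}
By \eqref{curvature}, $\Psi$ lies in the second prolongation of the holonomy algebra $\mathfrak h\subset\mathfrak{sp}(\spp)$, and $\Psi\ne0$ by (A2). It is therefore enough to show that $\spp$ has no proper non-zero parallel sub-bundle $\VV$.

The bundle $\VV\cap\VV^\perp$ is parallel and isotropic, so it lies in $\BB$ by Proposition \ref{foliation}. By \eqref{product} its elements have zero product with all of $\BB$. As there is a unit, $\VV\cap\VV^\perp=0$. So $\spp=\VV\oplus\VV^\perp$. This decomposition is constant along each fibre, and $\Psi(\VV,\VV^\perp,\cdot,\cdot)=0$.

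Decompose $a\in\cL_m$ accordingly as $a_1+a_2$. By \eqref{quadratic},
\[
\Psi(a_1,a_1,a_1,a_1)=\Psi(a,a,a,a_1)=0
\]
on the whole fibre. Lemma \ref{lines}, applied to the constant field $a_1$, gives $a_1\in\cL_m$. This holds for a dense set of $m$, hence for all $m$. Thus $\BB=\cL_1\oplus\cL_2$, where $\cL_1\subset\VV$ and $\cL_2\subset\VV^\perp$ are Lagrangian sub-bundles. Since $\VV$ is parallel, \eqref{product} gives $\cL_1\circ\cL_2=0$. Since $\Psi(\VV,\VV^\perp,\cdot,\cdot)=0$, products in $\cL_1$ are unchanged when $\theta$ is translated along $\VV^\perp$, so they depend only on $y|_{\cL_1}$. The same applies to $\cL_2$. Hence $c$ splits, contrary to (A3).
\end{proof}

\subsection{Uniqueness of the metric}
The first step of the next proof adapts a standard argument about conformally Einstein metrics; compare \cite{KNT}.

\begin{prop}\label{unique}
Every hyper-K\"ahler or quaternion-K\"ahler metric $\hat g$ in the family of $g$ is a constant multiple of $g$.
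\end{prop}

\begin{proof}
We recall the transformation laws of \cite{BE}. The two Levi-Civita connections differ by a $1$-form $\Upsilon$, which acts on $\spp$ by
\[
\hat\nabla_{\xi\kappa}\eta=\nabla_{\xi\kappa}\eta+\Upsilon(\eta\kappa)\,\xi,
\]
and similarly on $\spp'$. It is closed, as both connections preserve volume forms. The curvature is the sum of an invariant Weyl part and a term linear in a tensor $P$, which is equivalent to the Ricci tensor. Here $P=0$, and $\hat P=\nu\hat g$ for a constant $\nu$. In spinor indices the transformation law for $P$ reads
\begin{equation}\label{rho}
\nu\,\hat g_{AA'BB'}=-\nabla_{AA'}\Upsilon_{BB'}+\Upsilon_{AB'}\Upsilon_{BA'} .
\end{equation}

The difference $\hat R-R$ is built from $\nu\hat g$, so it is $\hat\nabla$-parallel. Hence $R$ satisfies the second Bianchi identity for both connections. Subtract the two identities, evaluate on $\xi o,\eta o,\xi'\iota$, and apply the resulting endomorphism to $\eta'\in\spp$. By the symmetry of $\Psi$, what remains is
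\[
\Upsilon\big((R(\eta o,\xi'\iota)\eta')\,o\big)\,\xi=\Upsilon\big((R(\xi o,\xi'\iota)\eta')\,o\big)\,\eta .
\]
For independent $\xi,\eta$ both sides must vanish. The same holds with $o$ and $\iota$ exchanged. So the two spinors $\Upsilon^A{}_{0'}$ and $\Upsilon^A{}_{1'}$ lie in the kernel of $\Psi$. By (A2) this kernel is contained in $\BB$ at a general point. In particular $\Upsilon^{AA'}\Upsilon_{AB'}=0$, and $\Upsilon$ is null.

Contract \eqref{rho} with $\Upsilon^{AA'}$. The right hand side vanishes, because $\Upsilon$ is closed and null. If $\Upsilon\not\equiv0$, it follows that $\nu=0$. Then \eqref{rho} says that the span of $\Upsilon^A{}_{0'}$ and $\Upsilon^A{}_{1'}$ is parallel. This span is non-zero and isotropic, which contradicts Proposition \ref{holonomy}. So $\hat\nabla=\nabla$. Writing $\hat g=\hat e\otimes\epsilon$, the form $\hat e$ is parallel, and hence a constant multiple of $e$.
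\end{proof}

\subsection{Equivalences and Killing vectors}

\begin{lemma}\label{equivalence}
Let $\varphi:X\to X'$ be an equivalence between manifolds with foliations of abelian type. Then $\varphi^*g'=sg$ for a constant $s$, and $\varphi$ descends to a map $M\to M'$ which takes $\cL$ to $\cL'$ and rescales $\omega$ by a constant. For $a,b\in\cL_m$ we have, on the fibre $X_m$,
\[
\varphi_*(a\circ b)=\varphi_*a\circ\varphi_*b,\qquad\varphi^*dy'(\varphi_*a)=s\,dy(a).
\]
\end{lemma}

\begin{proof}
By Propositions \ref{unique} and \ref{foliation}, $\varphi$ is a homothety taking $\cB$ to $\cB'$. As the product is non-zero, the multiples of $o$ are the only spinors $\kappa$ such that $e(\nabla_{\xi\kappa}a,b)=0$ for all $\xi\in\spp$ and $a,b\in\BB$. So $\varphi$ preserves $\ker d\pi$, and it preserves the parallel form $\Omega_-$ up to a constant. The definition \eqref{product} involves only $\cL$, the connection on $TX/\ker d\pi$, and $\omega$ up to scale, so the product is preserved. Finally, $dy(a)$ is a fixed numerical multiple of the restriction of $g(\tilde a,\cdot)$ to the fibre, where $\tilde a$ is any lift of $a$.
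\end{proof}

By Proposition \ref{holonomy} the only parallel $2$-forms are the combinations of $\Omega_\pm$ and $\Omega_0$. Hence every Killing vector preserves the paraconformal structure.

\begin{lemma}\label{killing}
The Killing vectors tangent to $\BB\otimes o$ form a space of dimension at most one. It is zero unless the unit of the product is constant along each fibre of $\pi$.
\end{lemma}

\begin{proof}
Let $V=bo$ be such a vector. Then $\nabla V=\phi\otimes1+1\otimes\phi'$, where $\phi\in\mathfrak{sp}(\spp)$ and $\phi'\in\mathfrak{sl}(\spp')$. The matrix $\phi'$ is constant, since it gives the action of $V$ on the parallel $2$-forms. The image of $\nabla V$ lies in $\spp\otimes o$. This forces $\phi$ to be a scalar, hence zero, and then $\phi'o=0$ and $\phi'\iota=\nu o$ for a constant $\nu$. Thus
\[
\nabla_{\xi o}b=0,\qquad\nabla_{\xi\iota}b=\nu\xi .
\]
If $\nu=0$ then $b$ is parallel, so $b=0$ by Proposition \ref{holonomy}. Hence $\nu$ determines $V$. If $\nu\ne0$ then $b$ is constant along the fibres, and \eqref{product} shows that $b/\nu$ is the unit.
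\end{proof}

\section{Isomonodromy of deformed Schr\"odinger equations}\label{isomonodromy}

\subsection{The potentials}
Fix a type $(\gamma,\mathbf m)$, with $k_i$ and $n$ as in \eqref{numbers}. For each $i$ fix a Laurent polynomial
\[
\rho_i(z)=\mu^2\rho_{i0}(z)+\mu\rho_{i1}(z)+\rho_{i2}(z)
\]
with a pole of order at most $2k_i$, such that $\rho_{i0}$ has a pole of order exactly $m_i$. In particular the residues at the poles of even order are fixed, but need not vanish.

Let $\cC\to T$ be a family of compact Riemann surfaces $C=C_t$ of genus $\gamma$ over a polydisc, with disjoint sections $P_i$ and fibre coordinates $z_i$ centred on them. Put $\Delta=\sum k_iP_i$. We take the family to be universal, meaning that the Kodaira--Spencer map $T_tT\to H^1(C,T_C(-\Delta))$ is an isomorphism. Then $\dim T=n$, and Serre duality identifies $T_t^*T$ with
\[
\cV_t=H^0(C,K_C^2(\Delta)).
\]

The potential $Q$ in \eqref{schro} is a meromorphic projective connection on $C$. We require that it be holomorphic away from the $P_i$ and $n$ further points $q_j$, and that
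\begin{align}
Q&=\rho_i(z_i)+O(z_i^{-k_i})&&\text{at }P_i,\label{polar}\\
Q&=\frac{3}{4(x-q_j)^2}+\frac{u_j}{x-q_j}+u_j^2+O(x-q_j)&&\text{at }q_j,\label{apparent}
\end{align}
where $u_j=\mu p_j+v_j$. The second condition makes $q_j$ an apparent singularity. If evaluation at the $q_j$ is an isomorphism $\cV_t\to\C^n$, there is exactly one such $Q$, as we shall see. It is quadratic in $\mu$, and its leading coefficient $Q_0$ is a quadratic differential with $Q_0(q_j)=p_j^2$.

Let $X$ be the set of such points $(t,q,p,v)$ at which all $p_j\ne0$, the zeros of $Q_0$ are simple, and its poles have the exact orders $m_i$. (For the type $(1,\{1\})$ this set is empty.) To recover the potentials of \cite{DM}, take $C=\CP^1$, $P_1=\infty$, $\rho_1=\mu^2z^{-2n-5}$ and $t=(a_1,\dots,a_n)$, and define the coordinate $z$ by
\[
(x^{2n+1}+a_nx^{2n-1}+\dots+a_1x^n)\,dx^2=z^{-2n-5}dz^2 .
\]

Call a meromorphic vector field on $\cC$ along $C_t$ \emph{admissible} if it projects to a single vector $D\in T_tT$ and equals $D+O(z_i^{k_i})\p_{z_i}$ in the coordinates $(t,z_i)$. Put
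\[
L_A\phi=A\phi'+2A'\phi,\qquad\cD_AQ=L_AQ-\tfrac12A''' .
\]
As in \cite[\S7.3]{DM}, a variation $\delta$ of the parameters is an \emph{isomonodromic flow} if
\begin{equation}\label{fuchs}
\delta Q+\cD_AQ=0
\end{equation}
for an admissible field $\delta t+A\p_x$ whose only poles are simple poles at the $q_j$.

\subsection{Schiffer variations}
The Kodaira--Spencer map is bijective and $H^0(C,T_C(-\Delta))=0$. Hence an admissible field is determined by its principal parts, and these may be prescribed freely away from the $P_i$. In particular, for $x\in C\setminus\{P_i\}$ there is a unique admissible field
\[
Z(x)=D(x)+f(x,z)\,\p_z
\]
whose only pole is at $z=x$, where $f(x,z)=(x-z)^{-1}+O(1)$. By Serre duality, $E\mapsto E\cdot D(x)$ is an isomorphism $T_t^*T\to\cV_t$.

As a function of $x$, $f(x,z)$ is a section of $K_C^2(\Delta+z)$. To see this, choose $x_1,\dots,x_n$ such that the $D(x_k)$ are a basis, and write $D(x)=\sum a_k(x)D(x_k)$ with $a_k\in\cV_t$. Then $Z(x)-\sum a_k(x)Z(x_k)$ is a vector field on $C$ which vanishes on $\Delta$. Multiply it by a section $\phi$ of $K_C^2(\Delta+z)$ with leading coefficient $1$ at $z$, and sum the residues. The result is that $f(\cdot,z)-\phi\in\cV_t$.

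For $x$ and $w$ in disjoint coordinate discs,
\begin{equation}\label{GT}
[Z(x),Z(w)]+L_{f(x,\cdot)}Z(w)-L_{f(w,\cdot)}Z(x)=0,
\end{equation}
where the operators $L$ act on the parameters $w$ and $x$ respectively. For moduli of pointed curves this relation is due to Odesskii \cite[\S6]{Od}. To prove it here, note that the left hand side is admissible. With $A=f(w,\cdot)$, its singular terms at $z=x$ are
\[
\frac{A(x)-A(z)}{(x-z)^2}+\frac{A'(z)-2A'(x)}{x-z},
\]
and this expression is regular. The same is true at $z=w$. An admissible field without poles is zero.

\subsection{Calculation of the isomonodromic flows}

\begin{prop}\label{existence}
The isomonodromic flows on $X$ are the twistor distribution of a metric of the form given in Proposition \ref{hamiltonian}. The base $M$ is the space of pairs $(t,Q_0)$, and the $h_k$ are affine coordinates for $Q_0$ at fixed $t$. Thus $\cL_m=\cV_t$.
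\end{prop}

\begin{proof}
As $H^1(C,K_C^2(\Delta))=0$, there is a projective connection $S$ which satisfies \eqref{polar} and has no other poles. We choose it holomorphic in $t$ and quadratic in $\mu$. Regard $(t,q,E,u)$ as canonical coordinates, and put
\[
Q(x)=S(x)+E\cdot D(x)+\sum_j\Big(f(x,q_j)u_j+\tfrac34\p_{q_j}f(x,q_j)\Big).
\]
This is the general potential satisfying \eqref{polar} with the principal parts in \eqref{apparent}. Write its constant term at $q_j$ as $u_j^2+F_j$. Then $F_j=D(q_j)\cdot(E-H)$, where $H$ has total degree two in $(u,\mu)$. So \eqref{apparent} is equivalent to $E=H$, and then $Q_0-h\cdot D$ is the coefficient of $\mu^2$ in $S$.

The function $Q(x)-S(x)$ is the momentum of the vector field induced by $Z(x)$ on $(t,q)$-space, plus a multiple of its divergence along $q$. This assignment takes commutators to Poisson brackets. Therefore \eqref{GT} gives
\begin{equation}\label{virasoro}
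\{Q(x),Q(w)\}+\cD_{f(x,\cdot)}Q(w)-\cD_{f(w,\cdot)}Q(x)=B(x,w),
\end{equation}
where $B(x,w)=\Gamma(x,w)-\Gamma(w,x)$, and $\Gamma(x,w)=D(x)S(w)+\cD_{f(x,\cdot)}S(w)$ is the Lie derivative of $S$ along $Z(x)$.

In each variable $\Gamma$ is a quadratic differential whose poles at the $P_i$ are bounded by $\Delta$. In $x$ this follows from the properties of $D$ and $f$. In $w$ it holds because $\rho_i$ is independent of $t$ and $L_{z^k}(z^{-2k})=0$. The singular terms of $B$ on the diagonal are
\[
\frac{S'(x)+S'(w)}{x-w}-2\,\frac{S(x)-S(w)}{(x-w)^2},
\]
which is regular. So $B\in\Lambda^2\cV_t$, that is, $B$ is a $2$-form on $T$.

We need one local computation. Suppose that $A$ is holomorphic near $q_j$ and that $\delta$ is a variation with $\delta q_j=A(q_j)$. Multiplying out the Laurent series gives
\begin{equation}\label{local}
\delta Q+\cD_AQ=\frac{r}{x-q_j}+\delta F_j+2A'(q_j)F_j+2u_jr+O(x-q_j),
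\end{equation}
where $r=\delta u_j+A'(q_j)u_j+\frac34A''(q_j)$. Apply this to \eqref{virasoro} as $w\to q_j$, with $\delta=\{Q(x),\cdot\}$ and $A=f(x,\cdot)$. The other terms of \eqref{virasoro} are regular there, so $r=0$ and
\begin{equation}\label{flow}
\{F_j,Q(x)\}+\cD_{f(q_j,\cdot)}Q(x)=2F_j\,\p_{q_j}f(x,q_j)+B(q_j,x).
\end{equation}
Now apply \eqref{local} to \eqref{flow} as $x\to q_i$, with $i\ne j$ and $\delta=\{F_j,\cdot\}$. We obtain $\{F_j,F_i\}=B(q_j,q_i)$ on the locus $E=H$. Equivalently,
\[
\{E_k-H_k,\ E_l-H_l\}=B_{kl}(t).
\]
This holds everywhere, since neither side involves $E$. The Jacobi identity now gives $dB=0$. Adding an element of $\cV_t$ to $S$ shifts $H$ by a $1$-form on $T$. As $B$ is quadratic in $\mu$, the Poincar\'e lemma lets us choose $S$ so that $B=0$. Proposition \ref{hamiltonian} then applies, because $\p h/\p p$ is invertible when all $p_j\ne0$.

The kernel of $\Omega(\mu)$ is spanned by the $n$ vectors $\p/\p p_j-\mu\,\p/\p v_j$, which fix $Q$, and by lifts of the Hamiltonian flows of the $F_j$. By \eqref{flow} the latter satisfy \eqref{fuchs} with the fields $Z(q_j)$. Conversely, from any solution of \eqref{fuchs} we can subtract a combination of these flows so that the admissible field becomes zero. What is left fixes $t$ and $Q$, and so lies in the span of the first $n$ vectors.
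\end{proof}

\section{Rigidity of the isomonodromic metrics}\label{rigidity}

In this section $X$ is as in \S\ref{isomonodromy}, of type other than $(0,\{1,1,1,1\})$.

\subsection{Spectral curves and the product}
The map $h$ is determined by the equations $Q_0(q_j)=p_j^2$. So Lemma \ref{formulae} gives $\hat a_j=a(q_j)/2p_j$ and $(a\circ b)(q_j)=2\hat a_j\hat b_j$ for $a,b\in\cV_t$. If we put
\[
\chi_j(a)=\frac{a(q_j)}{2Q_0(q_j)},
\]
these formulae and the one for $dy$ become
\begin{equation}\label{characters}
\chi_j(a\circ b)=\chi_j(a)\chi_j(b),\qquad
dy(a)=\sum_j\frac{a(q_j)\,dq_j}{2p_j}=\sum_j\chi_j(a)\,p_j\,dq_j .
\end{equation}
Thus $(\cV_t,\circ)$ is isomorphic to the algebra $\C^n$, and the $\chi_j$ are its characters.

\begin{prop}\label{isabelian}
The foliation $\cB$ of $X$ is of abelian type.
\end{prop}

\begin{proof}
Let $\Sigma$ be the smooth double cover of $C$ defined by $p^2=Q_0$. Comparing orders at the zeros and poles of $Q_0$ shows that the forms $a\,dx/2p$, with $a\in\cV_t$, are exactly the holomorphic differentials on $\Sigma$ which are odd under the covering involution. By \eqref{characters}, $y$ is the Abel--Prym map from $\Sigma^n$ to the $n$-dimensional abelian variety $J$ obtained by dividing $\operatorname{Jac}(\Sigma)$ by the image of $\operatorname{Jac}(C)$. Its differential is invertible at points of $X$, so the map is generically finite. As $c$ is rational on $\Sigma^n$, (A1) follows.

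The function $a/Q_0$ is non-constant on $C$ for some $a\in\cV_t$. Otherwise $n=1$ and $Q_0\in\cV_t$, so all poles are simple, and the type is either excluded or empty. Suppose now that $c$ is stationary along a tangent vector. The derivative $\dot\chi_j$ then satisfies $\dot\chi_j(a)=2\chi_j(a)\dot\chi_j(a)$ for every idempotent $a$, so $\dot\chi_j=0$. At a general point this forces $\dot q_j=0$ for all $j$, and hence $\dot y=0$. This proves (A2).

The algebra $\C^n$ has a unit. If $a\circ b=0$ on an open part of a fibre, then $ab$ vanishes on an open part of $C$, so $a=0$ or $b=0$. This proves (A3).
\end{proof}

\subsection{Recovering the quadratic differential}

\begin{proof}[Proof of Theorem \ref{torelli}]
Restrict $\varphi$ to a fibre. By Lemma \ref{equivalence} the linear map $\varphi_*:\cV_t\to\cV'_{t'}$, which is constant along the fibre, is an isomorphism of algebras at every point. So after renumbering the points $q_j'$,
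\begin{equation}\label{match1}
\frac{\varphi_*a}{Q_0'}(q_j')=\frac{a}{Q_0}(q_j)\qquad\text{for all }a\in\cV_t .
\end{equation}
Some of these functions are non-constant. Hence, near a general point, $q_j'=\psi_j(q_j)$ for a local biholomorphism $\psi_j$ from $C$ to $C'$. Lemma \ref{equivalence} and \eqref{characters} also give $p_j'dq_j'=s\,p_jdq_j$, that is,
\begin{equation}\label{match2}
\psi_j^*Q_0'=s^2Q_0 .
\end{equation}
So far the inequalities have not been used. They say that $K_C^2(\Delta)$ has degree at least $2\gamma+1$, and likewise for $C'$. So $\cV_t$ and $\cV'_{t'}$ embed the two curves in projective space. By \eqref{match1}, $\psi_j$ is the restriction of a projective linear isomorphism, and hence extends to an isomorphism $C\to C'$. The theorem follows from \eqref{match2}.
\end{proof}

\subsection{Symmetries}

\begin{prop}\label{nokilling}
The space of Killing vectors of $g$ has dimension at most one, and is zero if some $m_i>1$.
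\end{prop}

\begin{proof}
Let $V$ be a Killing vector, and let a dot denote the derivative along its flow at time zero. Equations \eqref{match1} and \eqref{match2} hold along the flow, with $s=1$. Choose $a$ such that $F=a/Q_0$ is non-constant, and transport $a$ by the flow. Then \eqref{match1} gives $\dot\psi_j=A$, where $A=-\dot F/F'$. Hence $Z=\dot t+A\p_x$ is a meromorphic vector field along the whole of $C$. By \eqref{match2} and analytic continuation,
\[
L_AQ_0=-\dot Q_0 .
\]
The right hand side is holomorphic away from the $P_i$, and is $O(z_i^{-k_i})$ at $P_i$.

Suppose that $A$ has order $r$ and $Q_0$ has order $r'$ at some point. Then $L_AQ_0$ has order $r+r'-1$ unless $2r+r'=0$. For $r'=0$ or $1$ this gives $r\ge0$. At $P_i$, if $r<k_i$ then $2r<m_i$ and $r-m_i-1<-k_i$, which is impossible. So $Z$ is admissible and has no poles, whence $Z=0$. It follows that $\dot t$, $\dot Q_0$ and all $\dot q_j$ vanish. In other words, $V$ is tangent to $\BB\otimes o$.

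Lemma \ref{killing} now gives the bound on the dimension. The unit $a$ of the product is characterised by $a(q_j)=2Q_0(q_j)$ for all $j$. If it is constant along a fibre, then $2Q_0=a\in\cV_t$. This means that $m_i\le k_i$, and so $m_i=1$, for all $i$.
\end{proof}

Theorem \ref{main} now follows. The metric exists by Proposition \ref{existence}. In view of Proposition \ref{isabelian}, statements (1), (2) and (3) are Propositions \ref{holonomy}, \ref{unique} and \ref{foliation}. Statement (4) follows from (2) and Proposition \ref{nokilling}. For the polynomial oscillator, (2) shows that $g$ is a constant multiple of the $A_{2n}$ metric of \cite{DM}. Any infinitesimal symmetry differs from a multiple of $W$ by a Killing vector, and so is a multiple of $W$.

\begin{rem}\label{picard}
For the type $(0,\{1,1,1,1\})$ the flow is Painlev\'e VI, and $c$ is constant along the fibres. Take $\rho_i=\mu^2z^{-1}-\frac14z^{-2}$ at all four poles. This is Picard's case, in which the elliptic form of the equation is free motion \cite{Ma}. After a point transformation and a translation of the momenta by a closed $1$-form, we have $H=u^2$. Then
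\[
\Omega(\mu)=du\wedge d(q+2tu),\qquad u=\mu p+v,
\]
has constant coefficients in the coordinates $(p,\,v,\,2tp,\,q+2tv)$. The metric is flat, and all of (1)--(4) fail.
\end{rem}

\section{The Joyce structure on holomorphic quadratic differentials}\label{bundles}

\subsection{The metric}
Let $\gamma\ge2$ and $n=3\gamma-3$. The twistor distribution of Bridgeland's metric \cite{B2} on $X^B_\gamma$ consists of the variations which preserve the monodromy of $\nabla+\mu\Phi$. We first put it in the form of Proposition \ref{hamiltonian}. The quadratic nature of the Hamiltonians is well known; see for example \cite{BF}.

Let $t$ be coordinates on Teichm\"uller space and $q$ coordinates on the moduli space of stable bundles $\cE$. On a fixed smooth surface, the flat connections inducing $\cE$ have the form $\mathcal A=\mathcal A_0(t,q)+\phi$, with $\phi\in H^0(C,\operatorname{End}_0\cE\otimes K_C)$. Up to a constant, the Atiyah--Bott form is the differential of $\int\tr(\mathcal A\wedge\delta\mathcal A)$. Modulo an exact form, this $1$-form equals
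\[
\int\tr(\mathcal A_0\wedge\delta\mathcal A_0)+2\int\tr(\phi\wedge\delta\mathcal A_0)+\int\tr(\phi\wedge\delta\phi).
\]
The last term involves only the $(0,1)$-part of $\delta\phi$, so it is the pairing of $\tr\phi^2$ with $\delta t$. By Serre duality, the whole expression has the form $\sum u_jdq_j+\sum H_kdt_k$, where the $u_j$ are affine coordinates for $\phi$ and $H$ is quadratic in $u$. Its differential has rank $2n$ and its kernel is the isomonodromy foliation, so \eqref{flat} holds. The substitution $u=\mu p+v$ corresponds to $\nabla+\mu\Phi$, and
\[
h=Q_0=\tr\Phi^2\in H^0(C,K_C^2)
\]
is the Hitchin map. Its derivative $h'$ is invertible at a general point, because a general Hitchin fibre dominates the moduli space of bundles \cite{BNR}.

Proposition \ref{hamiltonian} now gives a metric with the same twistor distribution as Bridgeland's. By Lemma \ref{formulae},
\begin{equation}\label{traceproduct}
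a\circ b=2\tr(\hat a\hat b),\qquad\text{where}\quad 2\tr(\Phi\hat a)=a .
\end{equation}

\begin{prop}\label{hitchinabelian}
The foliation of $X^B_\gamma$ by the level sets of $(C,\cE)$ is of abelian type.
\end{prop}

\begin{proof}
Fix $C$. If $Q_0$ has simple zeros, the Hitchin fibre is a translate of a Prym variety $J$, and the flows of the $h_k$ are linear on it \cite{Hi}. By Lemma \ref{formulae} the components of $y$ are the times of these flows. By \eqref{traceproduct}, $c$ is rational on $J$. This gives (A1). The unit is $2Q_0$.

By \cite{Ba}, the monodromy group on $H_1(J)$, as $Q_0$ varies, is generated by transvections in a set of vanishing cycles which spans the homology and forms a single orbit. It is therefore Zariski dense in the symplectic group \cite[\S4.4]{De}. Consequently $J$ is simple for very general $Q_0$.

We claim that $c$ is not constant on a general fibre. Let $\varpi_1,\dots,\varpi_{2n}\in\cL_m^*$ be a basis of periods of $dy$. At fixed $q$, the derivative of $\hat a$ in the direction $b\in H^0(C,K_C^2)$ is $-\widehat{a\circ b}$. If $c$ were constant on the fibres, we would get $\p_b\varpi_k(a)=-\varpi_k(a\circ b)$. The $2n$ periods would then solve one linear system of rank $n$. Their constant linear relations would form a proper non-zero subspace invariant under the monodromy, which is impossible.

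Now let $J$ be simple and $c$ non-constant. Every straight line is Zariski dense in $J$, so $c$ is not constant along any line through a point where it is regular. Similarly, a rational function on $J$ which is invariant under a non-zero subspace of translations is constant. Hence $c$ does not split, and (A3) holds.

Finally, $\ker dc$ is the common kernel of the Hessians in $y$ of the functions $G=\p_a\p_b\Theta$, with $a,b\in\cL_m$ and derivatives taken along the fibre. Let $\eta,\eta'$ be vector fields in this kernel. Differentiating $G''(\eta,\eta')=0$ in an arbitrary direction gives $G'''(\eta,\eta',\cdot)=0$. Differentiating $G''(\eta,\cdot)=0$ along $\eta'$ then gives $\p_{\eta'}\eta\in\ker dc$. So, where its rank is constant, $\ker dc$ is tangent to affine subspaces. As $c$ is constant on these, they are points. This proves (A2).
\end{proof}

By Proposition \ref{unique} our metric is a constant multiple of Bridgeland's. Statements (1)--(3) for $X^B_\gamma$ follow from \S\ref{abelian}.

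\subsection{Equivalences}

\begin{proof}[End of the proof of Theorem \ref{hitchin}]
Let $\varphi$ be a self-equivalence. By Lemma \ref{equivalence} it preserves $\cL$, and preserves $\omega$ up to scale. On each leaf of $\cL$ it is therefore the restriction of an affine isomorphism
\[
\ell:H^0(C,K_C^2)\longrightarrow H^0(C',K_{C'}^2).
\]
By (A2), for general $Q_0$ the translations preserving $c$ form a discrete group, in which the period lattice has finite index. So Lemma \ref{equivalence} gives
\begin{equation}\label{periods}
\varpi_j'(\ell Q_0)(\ell_*a)=s\sum_kN_{jk}\,\varpi_k(Q_0)(a),\qquad N\in GL(2n,\mathbb Q).
\end{equation}
By Baire's theorem a single matrix $N$ serves on an open set of $Q_0$, and the identity persists under analytic continuation.

The periods continue along any path avoiding the discriminant, that is, the set of differentials with a multiple zero. By the Picard--Lefschetz formula they branch along each of its components. Hence $\ell$ maps discriminant to discriminant. For $\gamma\ge3$ the discriminant is the cone over the dual variety of the bicanonical curve. For $\gamma=2$ it is a quadric cone together with the six tangent planes determined by the Weierstrass points. In both cases its only vertex is the origin, so $\ell$ is linear. By biduality, $\ell$ is a scalar $\nu$ times the map induced by an isomorphism $C\cong C'$.

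Suppose next that $\varphi$ runs through the flow of a Killing vector. The point $t$ moves within a countable orbit of the mapping class group, so it is fixed, and $\ell=\nu$ by continuity. Rescaling $\Phi$ shows that $\varpi_k(\nu Q_0)(\nu a)=\sqrt\nu\,\varpi_k(Q_0)(a)$. By \eqref{periods} with $s=1$, the number $\sqrt\nu$ is algebraic, and so $\nu=1$ by continuity. The flow thus preserves each fibre, and it translates $y$ by periods of $c$. These are discrete, so the Killing vector is tangent to $\BB\otimes o$. By Lemma \ref{killing} and Proposition \ref{unique}, the symmetry algebra has dimension at most two. The two flows in the statement act on the family $\nabla+\mu\Phi$ by affine changes of $\mu$. They are therefore symmetries, and they span this algebra.

Finally, suppose that an open subset of $X^B_\gamma$ is equivalent to an open subset of a space in Theorem \ref{main}. By Lemma \ref{equivalence} and \eqref{characters}, the algebra \eqref{traceproduct} has a basis of orthogonal idempotents $a_1,\dots,a_n\in H^0(C,K_C^2)$. Choose $x\in C$ at which no $a_j$ vanishes. The quadratic form $a\mapsto(a\circ a)(x)$ is diagonal in this basis and has rank $n$. But it equals $2\tr(\hat a(x)^2)$, which has rank at most $\dim\mathfrak{sl}_2=3$. So $3\gamma-3\le3$.
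\end{proof}

\section{Outlook}
The results of \S\ref{abelian} depend only on the product $c$, and so only on the integrable system defined by the leading Hamiltonians $h_k$. This is why the lower order terms $\rho_{i1}$ and $\rho_{i2}$ play no part in Theorem \ref{main}. It is also why our proof of Theorem \ref{torelli} does not recover them. We have not used, and do not claim, that the metrics of \S\ref{isomonodromy} define Joyce structures in general.

It would be interesting to know whether these metrics have hidden symmetries, that is, Killing tensors other than those generated by the metric and the Killing vectors. The straight lines of Lemma \ref{lines} are null geodesics, so the contrast between rational and abelian functions may also bear on this question.

\begin{thebibliography}{99}
\bibitem{BE} T. N. Bailey and M. G. Eastwood, \emph{Complex paraconformal manifolds: their differential geometry and twistor theory}, Forum Math. \textbf{3} (1991).
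\bibitem{Ba} D. Baraglia, \emph{Monodromy of the $SL(n)$ and $GL(n)$ Hitchin fibrations}, Math. Ann. \textbf{370} (2018).
\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989).
\bibitem{BF} D. Ben-Zvi and E. Frenkel, \emph{Geometric realization of the Segal--Sugawara construction}, in: Topology, Geometry and Quantum Field Theory, Cambridge University Press, 2004.
\bibitem{B1} T. Bridgeland, \emph{Geometry from Donaldson--Thomas invariants}, arXiv:1912.06504.
\bibitem{B2} T. Bridgeland, \emph{Joyce structures on spaces of quadratic differentials}, arXiv:2203.17148.
\bibitem{B3} T. Bridgeland, \emph{Tau functions from Joyce structures}, arXiv:2303.07061.
\bibitem{BD} T. Bridgeland and F. Del Monte, \emph{Joyce structures and poles of Painlev\'e equations}, arXiv:2505.03429.
\bibitem{BM} T. Bridgeland and D. Masoero, \emph{On the monodromy of the deformed cubic oscillator}, arXiv:2006.10648.
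\bibitem{BS} T. Bridgeland and I. A. B. Strachan, \emph{Complex hyperk\"ahler structures defined by Donaldson--Thomas invariants}, Lett. Math. Phys. \textbf{111} (2021).
\bibitem{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980).
\bibitem{DM} M. Dunajski and T. Moy, \emph{Heavenly metrics, hyper-Lagrangians and Joyce structures}, J. Lond. Math. Soc. \textbf{110} (2024), arXiv:2402.14352.
\bibitem{EK} C. J. Earle and I. Kra, \emph{On isometries between Teichm\"uller spaces}, Duke Math. J. \textbf{41} (1974).
\bibitem{Hi} N. J. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. \textbf{54} (1987).
\bibitem{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987).
\bibitem{Iw} K. Iwasaki, \emph{Fuchsian moduli on a Riemann surface: its Poisson structure and Poincar\'e--Lefschetz duality}, Pacific J. Math. \textbf{155} (1992).
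\bibitem{KN} S. Kobayashi and T. Nagano, \emph{On filtered Lie algebras and geometric structures I--III}, J. Math. Mech. \textbf{13} (1964) and \textbf{14} (1965).
\bibitem{KNT} C. N. Kozameh, E. T. Newman and K. P. Tod, \emph{Conformal Einstein spaces}, Gen. Relativity Gravitation \textbf{17} (1985).
\bibitem{Ma} Yu. I. Manin, \emph{Sixth Painlev\'e equation, universal elliptic curve, and mirror of $\mathbf P^2$}, Amer. Math. Soc. Transl. Ser. 2 \textbf{186} (1998).
\bibitem{Mo} T. Moy, \emph{Joyce structures from quadratic differentials on the sphere}, arXiv:2509.05275.
\bibitem{Od} A. Odesskii, \emph{Integrable structures of dispersionless systems and differential geometry}, arXiv:1609.08969.
\bibitem{Ok} K. Okamoto, \emph{Isomonodromic deformation and Painlev\'e equations, and the Garnier system}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{33} (1986).
\bibitem{Ro} H. L. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, in: Advances in the Theory of Riemann Surfaces, Ann. of Math. Studies \textbf{66} (1971).
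\end{thebibliography}
\end{document}
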